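\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{a4wide}

\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}

\begin{document}
\title{Bases of Gaussians in the Schwartz space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Schwartz space $\cS(\R^d)$ has a Schauder basis made of Gabor's elementary signals, that is, of translated, modulated and dilated Gaussians. The widths in such a basis cannot all be equal, and we determine how close to equal they can be. Their deviation from $1$ can be dominated by a non-increasing function $\omega$ of the distance to the origin of the phase space if and only if $\omega$ is eventually bounded below by a negative power. Every tempered distribution has exactly one expansion in our bases, and it is a Schwartz function precisely when its coefficients decrease rapidly. In particular, the strong Balian--Low theorem of Gr\"ochenig and Malinnikova, which excludes uniformly localized Riesz bases of $L^2(\R^d)$, does not extend to bases of the Schwartz space.
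\end{abstract}

\maketitle

\section{Introduction and statement of main results}

For $\lambda=a+ib\in\C$ and $\sigma>0$, the {\it Gaussian} of centre $\lambda$ and width $\sigma$ is the unit vector
\[
g_{\lambda,\sigma}(x)=2^{1/4}\sigma^{-1/2}\exp\Big(-\frac{\pi(x-a)^2}{\sigma^2}+2\pi ibx\Big)
\]
of $L^2(\R)$. Up to constant factors, these are the extremal functions in Heisenberg's inequality. Gabor \cite{G} proposed to write every signal as a series of such functions, with one coefficient per unit area of the time-frequency plane. His own choice, $\sigma=1$ and $\lambda\in\Z+i\Z$, gives a system which is complete in $L^2(\R)$ \cite{BBGK} but is not a frame \cite{BGZ}. Janssen \cite{J} showed that every tempered distribution can be expanded in this system. The expansion is not unique, however, and a Schwartz function need not have any expansion with square summable coefficients. For further results on these expansions see Lyubarskii and Seip \cite{LS} and Palamodov \cite{P}.

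Moving the centres does not remove the difficulty. By Seip's density theorems \cite{S}, Gaussians of one width never form a Riesz basis of $L^2(\R)$. They form many complete and minimal systems \cite{ALS}, but such a system may admit no linear summation method \cite{BBB}. Gr\"ochenig and Malinnikova \cite[Theorem 1.1]{GM}, completing and extending an argument of Steger reported in \cite{B}, proved that no Riesz basis of $L^2(\R^d)$ has uniformly bounded central moments of order greater than $2d$ in both time and frequency. This excludes all systems of Gaussians whose widths are bounded above and below. The classical ways around these obstructions give up either uniqueness or the Gaussians. Oversampling produces redundant frames \cite{L,SW}. The Wilson bases of \cite{DJJ} and the bases of Coifman and Meyer \cite{CM} consist of functions with two peaks in frequency. The elements of Bourgain's orthonormal basis \cite{B} have long tails.

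The question we consider is Gabor's problem in the Schwartz space. {\it Is there a system of Gaussians in which every Schwartz function has exactly one expansion converging in the Schwartz topology?} To our knowledge no such system was known, with any choice of widths. We show that one exists in every dimension, and we describe exactly how little the widths may vary.

\subsection{Description of the admissible widths}
For $\lambda\in\C^d$ and $\sigma\in(0,\infty)^d$ we put
\[
g_{\lambda,\sigma}=g_{\lambda^{1},\sigma^{1}}\otimes\dots\otimes g_{\lambda^{d},\sigma^{d}},
\qquad |\log\sigma|=\max_j|\log\sigma^{j}|,
\]
where upper indices denote coordinates. A sequence $\{g_n\}$ is a {\it Schauder basis} of $\cS(\R^d)$ if every $f\in\cS(\R^d)$ has a unique expansion $f=\sum c_ng_n$ converging in $\cS(\R^d)$. Our main result is the following.

\begin{thm}\label{thm1}
Let $d\geq1$ and let $\omega:[0,\infty)\to[0,\infty)$ be non-increasing. The following conditions are equivalent:
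\begin{enumerate}
\item\label{one} $\cS(\R^d)$ has a Schauder basis $\{g_{\lambda_n,\sigma_n}\}$ such that $|\log\sigma_n|\leq\omega(|\lambda_n|)$ for every $n$;
\item\label{two} there exists $A>0$ such that $\omega(r)\geq r^{-A}$ for all sufficiently large $r$.
\end{enumerate}
\end{thm}

\subsection{Expansions of tempered distributions}
Let $\N=\{0,1,\dots\}$ and let $\{h_n\}_{n\in\N^d}$ be the orthonormal Hermite functions, with $h_0(x)=2^{d/4}\ee^{-\pi|x|^2}$. For $s\in\R$ and a sequence $c=(c_n)_{n\in\N^d}$ we set
\[
\|c\|_s=\sum_{n}|c_n|\br{n}^s,\qquad \br{n}=1+\max_j n_j .
\]
For $f\in\cS'(\R^d)$ we denote by $\|f\|_s$ the same norm of the sequence $(\langle f,h_n\rangle)_n$. It is classical \cite{Si} that $\cS'$ corresponds to the sequences for which one of these norms is finite, that $\cS$ corresponds to those for which all are finite, and that these norms define the topology of $\cS$. Our bases measure regularity as the Hermite basis does, up to a fixed loss.

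\begin{thm}\label{thm2}
Suppose that $\omega$ satisfies condition \eqref{two}. The basis in Theorem \ref{thm1} can be chosen, and indexed as $g_n=g_{\lambda_n,\sigma_n}$, $n\in\N^d$, so that the following hold.
\begin{enumerate}
\item[(a)] $\pi|\lambda_n^{j}|^2=n_j+O\big(\sqrt{(1+n_j)\log(2+n_j)}\big)$ for $1\leq j\leq d$.
\item[(b)] Every $f\in\cS'(\R^d)$ has exactly one expansion $f=\sum c_ng_n$ converging in $\cS'(\R^d)$. Its coefficients are $c_n=\langle f,g_n^*\rangle$ with $g_n^*\in\cS(\R^d)$. There is $\kappa>0$ such that, for every $s\in\R$,
\[
C_s^{-1}\|c\|_{s-\kappa}\leq\|f\|_s\leq C_s\|c\|_{s+\kappa}.
\]
\item[(c)] The map $f\mapsto(\langle f,g_n\rangle)_n$ is a bijection of $\cS'(\R^d)$ onto the polynomially bounded sequences, and of $\cS(\R^d)$ onto the rapidly decreasing sequences.
\end{enumerate}
\end{thm}

\subsection{Remarks}
We add a few comments on the statements and on the method.\\

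{\bf 1.} Taking $\omega=0$, we see that Gaussians of one width never form a basis of $\cS$. The same is true if $|\log\sigma_n|\leq\exp(-\log^2(2+|\lambda_n|))$. On the other hand, deviations of size $(2+|\lambda_n|)^{-100}$ are enough to produce a basis. By Theorem \ref{thm2}(a), the number of its centres in the ball $\{|\lambda|\leq r\}$ is asymptotic to the volume of that ball, which is the density that Gabor asked for.\\

{\bf 2.} Our bases have uniformly bounded central moments of all orders. By \cite{GM} they are not Riesz bases of $L^2(\R^d)$. Thus uniform localization in phase space is compatible with unique expansions as soon as one accepts the loss of a fixed number of derivatives.\\

{\bf 3.} After the Bargmann transform, Gaussians of width $1$ are reproducing kernels of the Fock space. In small Fock spaces, Borichev and Lyubarskii \cite{BL} and Kellay and Omari \cite{KO} obtain bases of kernels by matching each kernel with the monomial that dominates it. We use the same kind of comparison. In the classical Fock space no monomial dominates a single kernel, so we first average over equally spaced points of a circle, a device familiar in quantum optics \cite{JDA}. For kernels alone the resulting dominance is too weak. The main new step is to strengthen it by a quartic polynomial factor (Lemma \ref{model}), which we then produce from a tiny change of width (Lemma \ref{cluster}). The necessity of condition \eqref{two} comes from a version of Gershgorin's disc theorem for the annihilation operator.\\

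The paper is organized as follows. Section \ref{sec2} constructs an auxiliary basis in one variable and approximates it by combinations of Gaussians. Theorem \ref{thm1} is proved in Section \ref{sec3} and Theorem \ref{thm2} in Section \ref{sec4}. The last section contains two closing remarks.\\

We use the following conventions:
\begin{itemize}
\item $X\lesssim Y$ means that $X\leq CY$, where $C$ may depend on $d$, on the index $s$ of the norm and on data already fixed, but not on the running indices and parameters;
\item $X\asymp Y$ means that $X\lesssim Y\lesssim X$.
\end{itemize}

\section{Key lemmas and preliminary results}\label{sec2}

\subsection{The Bargmann transform}
Let first $d=1$. We identify $f=\sum f_nh_n$ with the sequence $(f_n)$ and with the entire function $\sum f_ne_n(z)$, where $e_n(z)=z^n/\sqrt{n!}$; see \cite[Chapter 1]{F}. The operators
\[
\sqrt\pi\Big(x+\frac1{2\pi}\frac{\mathrm d}{\mathrm dx}\Big)\qquad\text{and}\qquad\sqrt\pi\Big(x-\frac1{2\pi}\frac{\mathrm d}{\mathrm dx}\Big)
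\]
become $\partial=\mathrm d/\mathrm dz$ and multiplication by $z$. For $\alpha\in\C$ the operator
\[
W_\alpha F(z)=\ee^{\alpha z-|\alpha|^2/2}F(z-\overline\alpha)
\]
is unitary for the $L^2$ norm, and $\partial W_\alpha=W_\alpha(\partial+\alpha)$, $zW_\alpha=W_\alpha(z+\overline\alpha)$. Differentiating $g=g_{\lambda,\sigma}$ gives
\begin{equation}\label{ode}
(\partial-\alpha)g=\beta(z-\overline\alpha)g,\qquad \alpha=\sqrt\pi\lambda,\quad\beta=\frac{\sigma^2-1}{\sigma^2+1}=\tanh\log\sigma .
\end{equation}
Hence, up to a unimodular factor,
\begin{equation}\label{gauss}
g_{\lambda,\sigma}=(1-\beta^2)^{1/4}\,W_\alpha\ee^{\beta z^2/2}.
\end{equation}
Note also that $W_\alpha\ee^{uz}$ is a constant of modulus $\ee^{|u|^2/2}$ times the Gaussian of width $1$ and centre $(\alpha+u)/\sqrt\pi$.

\begin{lem}\label{loc}
Let $0<\gamma<1/2$ and $s\in\R$. If $F$ is entire and $|F(z)|\leq\ee^{\gamma|z|^2}$, then
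\[
\|W_\alpha F\|_s\leq C_{\gamma,s}(1+|\alpha|^2)^{s+1},\qquad\alpha\in\C .
\]
\end{lem}

\begin{proof}
We have $|W_\alpha F(z)|\leq\exp\big(|z|^2/2-(1/2-\gamma)|z-\overline\alpha|^2\big)$. By Cauchy's inequality on the circle $|z|=\sqrt m$ and Stirling's formula, the coefficient of $e_m$ in $W_\alpha F$ is at most a constant times $(1+m)^{1/4}\exp\big(-(1/2-\gamma)(\sqrt m-|\alpha|)^2\big)$. There are $2l+1$ integers $m$ with $l\leq\sqrt m<l+1$. Therefore, for some $c=c(\gamma)>0$,
\[
\|W_\alpha F\|_s\lesssim\sum_{l\geq0}(1+l)^{2s+3/2}\ee^{-c(l-|\alpha|)^2}\lesssim(1+|\alpha|)^{2s+3/2}. \qedhere
\]
\end{proof}

In $d$ variables we use tensor products. For $m,n\in\N$ put
\[
w_s(m,n)=\max\Big\{1,\Big(\frac{1+m}{1+n}\Big)^s\Big\}.
\]
For $m,n\in\N^d$ we have $(\br m/\br n)^s\leq\prod_jw_s(m_j,n_j)$. To see this, look at a largest coordinate of $m$ if $s\geq0$, and at a largest coordinate of $n$ if $s<0$. Consequently, for every $n\in\N^d$ and $s\in\R$,
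\begin{equation}\label{tensor}
\|F_1\otimes\dots\otimes F_d\|_s\leq\br n^s\prod_{j=1}^d\big(\|F_j\|_0+(1+n_j)^{-s}\|F_j\|_s\big).
\end{equation}

We say that a matrix $X$ indexed by $\N^d$ has {\it order} $\kappa$ if $\|Xc\|_s\leq C_s\|c\|_{s+\kappa}$ for every $s\in\R$. Since the norms are weighted $\ell^1$ norms, it is enough to check this for $c=e_n$. Orders add under composition. A matrix of finite order acts on $\cS'$ and acts continuously on $\cS$. By \eqref{tensor}, the $d$-th tensor power of a one-variable matrix of order $\kappa\geq0$ has order $d\kappa$.

In the rest of this section $d=1$.

\subsection{Diagonally dominant matrices}

\begin{lem}\label{dom}
Let $B=(b_{mn})_{m,n\in\N}$ be a matrix with rapidly decreasing columns. Suppose that
\begin{enumerate}
\item[(i)] $\sum_m|b_{mn}|<1$ for every $n$;
\item[(ii)] for each $s\in\R$, $\ \sum_m|b_{mn}|w_s(m,n)\leq1-\frac1{1+n}$ for all but finitely many $n$.
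\end{enumerate}
Then $I+B$ has order $0$ and has an inverse of order $1$.
\end{lem}

\begin{proof}
Fix $s$ and let $w(m)=(m+L)^s$, where $L\geq1$. Then $w(m)/w(n)\leq w_s(m,n)$, and $w(m)/w(n)\to1$ as $L\to\infty$. By (i) and dominated convergence, we may choose $L$ so that $\sum_m|b_{mn}|w(m)<w(n)$ for the finitely many $n$ excluded in (ii). Thus there is $\eta>0$ such that
\[
\sum_m|b_{mn}|w(m)\leq\Big(1-\frac\eta{1+n}\Big)w(n),\qquad n\in\N .
\]
The norm $|c|_w=\sum|c_n|w(n)$ is equivalent to $\|c\|_s$, and we obtain
\[
|Bc|_w+\eta'\|c\|_{s-1}\leq|c|_w
\]
for some $\eta'>0$. In particular $B$ has order $0$. Applying the inequality to $B^lc$ and summing over $l$, we get $\sum_{l\geq0}\|B^lc\|_{s-1}\lesssim\|c\|_s$. As $s$ is arbitrary, $\sum_l(-B)^l$ has order $1$ and is a two-sided inverse of $I+B$.
\end{proof}

\subsection{An auxiliary basis}
Let $\nu_0=0$ and let $\nu_1$ be a large integer, to be fixed in Lemma \ref{model}. Until then, no constant depends on $\nu_1$. Put
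\[
N_k=\big\lceil\sqrt{8\nu_k\log\nu_k}\,\big\rceil,\qquad\nu_{k+1}=\nu_k+3N_k\qquad(k\geq1),
\]
and divide $\N$ into the blocks $I_k=\{\nu_k,\dots,\nu_{k+1}-1\}$, $k\geq0$. When $k\geq1$ is fixed we write
\[
\nu=\nu_k,\quad\nu'=\nu_{k+1}-1,\quad N=N_k,\quad\theta=\frac N{8\nu},\quad\delta(x)=\min\{|x-\nu|,|x-\nu'|\}.
\]
We take $\nu_1$ so large that for all $k\geq1$
\begin{equation}\label{sizes}
N\leq\nu^{2/3},\qquad 6N\leq\nu,\qquad\theta N\geq\log\nu\geq4 .
\end{equation}
Let
\[
a(m)=\ee^{-R^2/2}\frac{R^m}{\sqrt{m!}},\qquad m\in\N,
\]
where $R=R_k>0$ is determined by $a(\nu)=a(\nu')$. Then $R^2$ is the geometric mean of $\nu+1,\dots,\nu'$, so that $\nu<R^2\leq\nu'$.

\begin{lem}\label{poisson}
Let $k\geq1$, $n\in I_k$ and $m\in\N\setminus I_k$. Then
\[
\frac{a(m)}{a(n)}\leq\ee^{-\theta(\delta(m)+\delta(n))}\qquad\text{and}\qquad a(n)\geq\nu^{-C},
\]
where $C$ is an absolute constant.
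\end{lem}

\begin{proof}
The second difference of $\log a$ at $x$ equals $-\frac12\log(1+1/x)$, which is at most $-1/(4\nu)$ for $1\leq x\leq2\nu-1$. Hence
\[
\Psi(x)=\log a(x)+\frac{(x-\nu)(x-\nu')}{8\nu}
\]
is concave on $\{0,\dots,2\nu\}$. Since $\Psi(\nu)=\Psi(\nu')$, we have $\Psi(m)\leq\Psi(\nu)\leq\Psi(n)$ if $m\leq2\nu$. For every $x$, the larger of $|x-\nu|$ and $|x-\nu'|$ is at least $N$, so $|(x-\nu)(x-\nu')|\geq N\delta(x)$. This gives the first inequality for $m\leq2\nu$. It extends to larger $m$ by induction, because for $m\geq2\nu$
\[
\frac{a(m+1)}{a(m)}=\frac R{\sqrt{m+1}}\leq\frac{\sqrt3}2\leq\ee^{-\theta}.
\]
Finally $a(n)\geq a(\nu)$. By Stirling's formula and the inequality $\log(1+x)\geq x-x^2/2$ for $x\geq0$,
\[
a(\nu)^2\gtrsim\nu^{-1/2}\exp\Big(-\frac{(R^2-\nu)^2}{2\nu}\Big)\geq\nu^{-1/2}\exp\Big(-\frac{9N^2}{2\nu}\Big).
\]
The second inequality follows, as $N^2\lesssim\nu\log\nu$.
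\end{proof}

Write $\Delta p(x)=p(x)-2p(x+N)+p(x+2N)$, and let $Q$ be the linear combination of $x^2,x^3,x^4$ such that
\[
\Delta Q(x)=D(x):=(x-\nu+1)(x-\nu-N).
\]
Its leading coefficient is $1/(12N^2)$, and all its coefficients are bounded by a fixed power of $\nu$. Let $\cP_k$ be the span of $1$, $x$ and $Q$. For $p\in\cP_k$, the polynomial $\Delta p$ is $D$ times the coefficient of $Q$ in $p$.

Each residue class modulo $N$ meets $I_k$ in three points $r,r+N,r+2N$, where $r=\nu+j$ and $0\leq j<N$. Since
\[
|D(r)|=(j+1)(N-j)\geq N,
\]
only the zero element of $\cP_k$ vanishes at these three points. So for each $n\in I_k$ there is a unique $p_n\in\cP_k$ which equals $1$ at $n$ and vanishes at the two other points of $I_k$ congruent to $n$. With $r$ the first point of this class in $I_k$, we have
\begin{equation}\label{second}
\Delta p_n(x)=\Delta p_n(r)\,\frac{D(x)}{D(r)},\qquad\Delta p_n(r)\in\{1,-2\}.
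\end{equation}
It follows that the coefficients of $p_n$ are bounded by a fixed power of $\nu$. Also $|D(r+\ell N)|\leq N^2(1+|\ell|)^2$, so summing \eqref{second} twice gives
\begin{equation}\label{crude}
|p_n(r+\ell N)|\lesssim N(1+|\ell|)^4,\qquad\ell\in\Z .
\end{equation}
We now define $u_n=e_n$ for $n\in I_0$, and
\begin{equation}\label{defu}
u_n=\sum_{\substack{m\in\N\\ m\equiv n\ (\mathrm{mod}\ N)}}p_n(m)\frac{a(m)}{a(n)}\,e_m,\qquad n\in I_k,\ k\geq1 .
\end{equation}

\begin{lem}\label{model}
If $\nu_1$ is large enough, the matrix $U$ given by $Ue_n=u_n$ has order $0$ and has an inverse of order $1$.
\end{lem}

\begin{proof}
Write $U=I+B$. The columns of $B$ decrease rapidly, and they vanish for $n\in I_0$. Let $n\in I_k$, $k\geq1$. Then $b_{mn}=0$ unless $m=r+\ell N$ with $\ell\notin\{0,1,2\}$. We will show that for every $s\in\R$
\begin{equation}\label{column}
\sum_m|b_{mn}|w_s(m,n)\leq\ee^{-\sqrt{2\theta}}+C_s\theta .
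\end{equation}

Suppose first that $j=\delta(n)\leq N/2$. We single out one entry of the column, in the row $m^*=n+3N$ if $n=\nu+j$, and in the row $m^*=n-3N$ if $n=\nu'-j$. In the first case $r=n$, and \eqref{second} gives $p_n(m^*)=D(r+N)/D(r)$. In the second case $r=\nu+N-1-j$ and $p_n(m^*)=D(r-N)/D(r)$. In both cases $\delta(m^*)=j+1$ and
\begin{equation}\label{gain}
|p_n(m^*)|=\frac j{j+1}\cdot\frac{N+1+j}{N-j}.
\end{equation}
The first factor is at most $\ee^{-1/(j+1)}$. The second is at most $\ee^{2(2j+1)/N}\leq\ee^{\theta(2j+1)/2}$, by \eqref{sizes}. Lemma \ref{poisson} now yields
\[
|b_{m^*n}|\leq\exp\Big(-\frac1{j+1}-\frac{\theta(2j+1)}2\Big)
\leq\exp\Big(-\frac1{j+1}-\frac{\theta(j+1)}2\Big)\leq\ee^{-\sqrt{2\theta}}.
\]
Moreover $w_s(m^*,n)\leq1+C_s\theta$, because $|m^*-n|/n\leq24\theta\leq1/2$. If $\delta(n)>N/2$, no entry is singled out.

We claim that all the remaining rows $m=r+\ell N\notin I_k$ satisfy
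\begin{equation}\label{far}
\delta(m)+\delta(n)\geq N\max\{1,|\ell|-3\}.
\end{equation}
Clearly $\delta(m)\geq(|\ell|-3)N$, so it suffices to show that the left side is at least $N$, and we may assume that $j=\delta(n)<N$. If $m$ and $n$ are nearest to the same end of $I_k$, the left side equals $|m-n|\geq N$. Otherwise $\delta(m)\equiv j+1$ modulo $N$. Then either $\delta(m)>N$, or $|m-n|=3N$ and the left side equals $2j+1$. In the last case $j>N/2$, since $m$ was not singled out. This proves \eqref{far}.

Next, $|m-n|\leq(|\ell|+2)N$, so $(1+m)/(1+n)\lesssim1+|\ell|$. If $m\geq n/2$, then $(1+n)/(1+m)\leq2$. If $m<n/2$, then $(|\ell|+2)n^{2/3}\geq n/2$, and so $1+n\lesssim(1+|\ell|)^3$. Thus $w_s(m,n)\lesssim(1+|\ell|)^{3|s|}$ in all cases. By Lemma \ref{poisson}, \eqref{crude}, \eqref{far} and the inequality $\ee^{-\theta N}\leq1/\nu$, the remaining rows contribute to the left side of \eqref{column} at most a constant times
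\[
N\sum_{\ell\in\Z}(1+|\ell|)^{4+3|s|}\,\nu^{-\max\{1,|\ell|-3\}}\lesssim\frac N\nu=8\theta .
\]
This proves \eqref{column}.

When $\theta$ is small enough, depending on $s$, the right side of \eqref{column} is at most $1-\sqrt\theta\leq1-1/(1+n)$. Since $\theta\to0$ as $\nu\to\infty$, condition (ii) of Lemma \ref{dom} holds. Taking $s=0$, we see that condition (i) holds if $\nu_1$ is large enough.
\end{proof}

From now on $\nu_1$ is fixed.

\subsection{Approximation by Gaussians}
The next lemma is a perturbation of the two-point Gauss--Hermite rule, in the form $\ee^{w^2/2}-\cosh w=w^4/12+O(w^6)$.

\begin{lem}\label{cluster}
Let $P(z)=z^4+q_3z^3+q_2z^2$, let $M\geq\max\{1,|q_2|,|q_3|\}$ and let $0<t\leq1/(4M^2)$. There exist $\zeta_1,\zeta_2\in\C$ of modulus at most $2$ with the following property. For each $\varphi\in\{1,z,P\}$ there is a linear combination $\widetilde\varphi$ of
\[
\ee^{t\zeta_1z},\qquad\ee^{t\zeta_2z},\qquad\ee^{t^2z^2/2},
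\]
with coefficients of modulus at most $Ct^{-4}$, such that
\[
|\widetilde\varphi(z)-\varphi(z)|\leq Ct\,\ee^{|z|^2/4},\qquad z\in\C .
\]
Here $C$ is an absolute constant.
\end{lem}

\begin{proof}
Put $\xi=-q_3t/2$ and $\eta=1-q_2t^2/6$, and let $\zeta_1,\zeta_2$ be the roots of $\zeta^2=\xi\zeta+\eta$. Since $|\xi|\leq1/8$ and $|\eta-1|\leq1/96$, we have $|\zeta_1|,|\zeta_2|\leq2$ and $|\zeta_1-\zeta_2|\geq1$. The function
\[
y(w)=\frac{\zeta_1\ee^{\zeta_2w}-\zeta_2\ee^{\zeta_1w}}{\zeta_1-\zeta_2}
\]
satisfies $y''=\xi y'+\eta y$, $y(0)=1$, $y'(0)=0$. Hence
\[
\ee^{w^2/2}-y(w)=\frac{1-\eta}2w^2-\frac{\xi\eta}6w^3+\frac{3-\eta^2-\xi^2\eta}{24}w^4+\cdots .
\]
We take
\[
\widetilde1=\ee^{t^2z^2/2},\qquad
\widetilde z=\frac{\ee^{t\zeta_1z}-\ee^{t\zeta_2z}}{t(\zeta_1-\zeta_2)},\qquad
\widetilde P=\frac{12}{t^4}\big(\ee^{t^2z^2/2}-y(tz)\big).
\]
Let $l=\deg\varphi$. The Taylor polynomial of degree $l$ of $\widetilde\varphi$ equals $\varphi$ for $l=0,1$. For $l=4$ it is
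\[
q_2z^2+\eta q_3z^3+\tfrac12(3-\eta^2-\xi^2\eta)z^4,
\]
whose coefficients differ from those of $P$ by $O(M^2t^2)=O(t)$.

In each case $\widetilde\varphi(z)=t^{-l}\Phi(tz)$, where the Taylor coefficients of $\Phi$ are dominated by those of $C\ee^{2w+w^2/2}$. The terms of $\Phi$ of degree greater than $l$ therefore add up to $O\big(|w|^{l+1}\ee^{2|w|+|w|^2/2}\big)$. As $t\leq1/4$, the corresponding terms of $\widetilde\varphi$ add up to
\[
O\big(t|z|^{l+1}\ee^{|z|/2+|z|^2/32}\big)=O\big(t\,\ee^{|z|^2/4}\big). \qedhere
\]
\end{proof}

We can now approximate each block of the auxiliary basis by using exactly as many Gaussians as it has elements.

\begin{lem}\label{block}
There is a constant $C_0\geq2$ with the following property. For every $k\geq0$ and $0<t\leq(2+\nu_k)^{-C_0}$ there exist Gaussians $g_m^t=g_{\lambda_m,\sigma_m}$, $m\in I_k$, and functions
\[
u_n^t=\sum_{m\in I_k}M^t_{mn}\,g^t_m,\qquad n\in I_k,
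\]
such that, for all $m,n\in I_k$ and $s\in\R$,
\begin{gather}
0\leq\log\sigma_m\leq t,\qquad\big|\pi|\lambda_m|^2-m\big|\lesssim\sqrt{(1+m)\log(2+m)},\label{b1}\\
|M^t_{mn}|\lesssim t^{-C_0},\qquad\|g_m^t\|_s\lesssim(1+m)^{s+1},\qquad\|u_n^t-u_n\|_s\lesssim t(1+n)^{s+C_0}.\label{b2}
\end{gather}
The implied constants do not depend on $k$ and $t$.
\end{lem}

\begin{proof}
For $k=0$ we take the Gaussians of width $1$ proportional to $\ee^{mtz}$, $0\leq m<\nu_1$, and
\[
u_n^t(z)=\frac{(\ee^{tz}-1)^n}{t^n\sqrt{n!}} .
\]
Then $|u_n^t(z)-e_n(z)|\lesssim t\,\ee^{|z|^2/4}$. All the assertions follow from Lemma \ref{loc}, provided that $C_0\geq\nu_1$.

Let $k\geq1$ and let $\Gamma=\{\alpha\in\C:\alpha^N=R^N\}$. For a polynomial $p$ and $\alpha\in\Gamma$,
\[
p(z\partial)W_\alpha1=\sum_mp(m)a(m)(\alpha/R)^me_m .
\]
Averaging over $\Gamma$ selects one residue class. Thus \eqref{defu} becomes
\[
u_n=\frac1{Na(n)}\sum_{\alpha\in\Gamma}(\alpha/R)^{-n}\,W_\alpha\big(p_n(E_\alpha)1\big),\qquad E_\alpha=(z+\overline\alpha)(\partial+\alpha).
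\]
For $l\leq4$, $E_\alpha^l1$ is a polynomial of degree $l$ with leading coefficient $\alpha^l$, and its coefficients are bounded by a fixed power of $\nu$. Hence $Q(E_\alpha)1$ differs by a polynomial of degree at most one from $\alpha^4P_\alpha/(12N^2)$, where
\[
P_\alpha(z)=z^4+q_3(\alpha)z^3+q_2(\alpha)z^2 .
\]
The polynomial $P_\alpha$ does not depend on $n\in I_k$. Since $p_n\in\cP_k$, we obtain
\begin{equation}\label{jets}
u_n=\sum_{\alpha\in\Gamma}\ \sum_{\varphi\in\{1,z,P_\alpha\}}x_{n,\alpha,\varphi}\,W_\alpha\varphi .
\end{equation}
By the lower bound for $a(n)$ in Lemma \ref{poisson}, there is an absolute constant $C_1>0$ such that all the numbers $x_{n,\alpha,\varphi}$, $q_2(\alpha)$, $q_3(\alpha)$ have modulus at most $\nu^{C_1}$.

Let $C_0=\max\{2C_1+5,\nu_1\}$. Then Lemma \ref{cluster} applies to each $P_\alpha$, with $M=\nu^{C_1}$. We define $u_n^t$ by replacing $\varphi$ with $\widetilde\varphi$ in \eqref{jets}. The Gaussians $g^t_m$ are those proportional to the $3N$ functions
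\[
W_\alpha\ee^{t\zeta_1(\alpha)z},\qquad W_\alpha\ee^{t\zeta_2(\alpha)z},\qquad W_\alpha\ee^{t^2z^2/2}\qquad(\alpha\in\Gamma),
\]
listed by $m\in I_k$ in any order. These functions have $L^2$ norms comparable to $1$, so $|M^t_{mn}|\lesssim\nu^{C_1}t^{-4}\leq t^{-5}$. By \eqref{ode} and \eqref{gauss}, either $\sigma_m=1$ or $\tanh\log\sigma_m=t^2$. Also $\pi|\lambda_m|^2=R^2+O(1)=m+O(N)$. This gives \eqref{b1}. Finally, Lemma \ref{loc} gives $\|g_m^t\|_s\lesssim\nu^{s+1}$ and
\[
\|u_n^t-u_n\|_s\lesssim N\nu^{C_1}\,t\,\nu^{s+1}\leq t\,\nu^{s+C_0}.
\]
Since $1+n\asymp\nu$ on $I_k$, this proves \eqref{b2}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

\noindent\eqref{two} $\Longrightarrow$ \eqref{one}.

Since $\omega$ is non-increasing, there is $\varepsilon>0$ such that $\omega(r)\geq\varepsilon(1+r)^{-A}$ for all $r\geq0$. Divide $\N^d$ into the boxes $I_k=I_{k_1}\times\dots\times I_{k_d}$, $k\in\N^d$, and put
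\[
\Lambda_k=2+\max_j\nu_{k_j},\qquad t_k=\tau\Lambda_k^{-(C_0+d+1+A)},
\]
where $0<\tau\leq1$ will be chosen small. We have $\br n\asymp\Lambda_k$ for $n\in I_k$. For each $k$ we apply Lemma \ref{block} to the blocks $I_{k_1},\dots,I_{k_d}$, all with $t=t_k$. For $n\in I_k$ we set
\[
g_n=g_{n_1}^{t_k}\otimes\dots\otimes g_{n_d}^{t_k},\qquad
v_n=u_{n_1}^{t_k}\otimes\dots\otimes u_{n_d}^{t_k}.
\]
Then $g_n=g_{\lambda_n,\sigma_n}$ is a Gaussian on $\R^d$. By \eqref{b1}, $1+|\lambda_n|\lesssim\Lambda_k$ and $|\log\sigma_n|\leq\tau\Lambda_k^{-A}$. So $|\log\sigma_n|\leq\omega(|\lambda_n|)$ for all $n$ if $\tau$ is small enough.

Let $T=U^{\otimes d}$, and define matrices $V$ and $G$ by $Ve_n=v_n$ and $Ge_n=g_n$. By Lemma \ref{model}, $T$ has order $0$ and has an inverse of order $d$. By \eqref{tensor} and \eqref{b2}, $G$ has order $d$. We will prove that
\begin{equation}\label{claim}
G\text{ has a two-sided inverse of finite order.}
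\end{equation}

We first invert $V$. Write $u_{n_j}^{t_k}=u_{n_j}+(u_{n_j}^{t_k}-u_{n_j})$ in each factor of $v_n$ and expand. Since $t_k\br n^{C_0}\lesssim\tau\br n^{-d-1}$, it follows from \eqref{tensor} and \eqref{b2} that
\[
\|(V-T)e_n\|_s\leq C_s\tau\br n^{s-d-1},
\]
where $C_s$ does not depend on $\tau$. Thus $V=(I+K)T$, where $K=(V-T)T^{-1}$ satisfies
\[
\|Kc\|_{s+1}\leq C_s'\tau\|c\|_s,\qquad s\in\R .
\]
We fix $\tau$ so small that also $C_0'\tau<1$. Then $I+K$ has an inverse $Y$ on the space defined by the norm $\|\cdot\|_0$. For $s\in\R$ and an integer $J\geq|s|$, the operator
\[
\sum_{l=0}^{2J-1}(-K)^l+K^JYK^J
\]
is bounded for the norm $\|\cdot\|_s$ and is a two-sided inverse of $I+K$ on the corresponding space. Hence $I+K$ has an inverse of order $0$, and $V$ has an inverse of order $d$.

By Lemma \ref{block}, $V=GM$, where $M$ is block diagonal with respect to the boxes $I_k$. The block corresponding to $I_k$ has size $O(\Lambda_k^d)$ and entries $O(t_k^{-dC_0})$. So $M$ has finite order, and $MV^{-1}$ is a right inverse of $G$ of finite order. The blocks of $M$ are square matrices. They are injective because $V$ is, and therefore they are invertible. Thus every finitely supported sequence is the image under $M$ of a finitely supported sequence. As $(MV^{-1}G)M=M$, we have $MV^{-1}G=I$ on such sequences, and then everywhere by continuity. This proves \eqref{claim}.

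If $f\in\cS(\R^d)$, the sequence $c=G^{-1}f$ decreases rapidly, and $f=\sum c_ng_n$ with absolute convergence in every norm $\|\cdot\|_s$. The functionals $f\mapsto(G^{-1}f)_n$ are continuous and biorthogonal to $\{g_n\}$, so the expansion is unique. Hence $\{g_n\}$, in any order, is a Schauder basis of $\cS(\R^d)$.\\

\noindent\eqref{one} $\Longrightarrow$ \eqref{two}.

Let $g_n=g_{\lambda_n,\sigma_n}$ be a basis as in \eqref{one}, let $c_n(\cdot)$ be its coefficient functionals, and put $\rho_n=1+|\lambda_n|$. Let $\alpha_n$ and $\beta_n$ be the parameters in \eqref{ode} of the first factor of $g_n$. Then
\[
\partial_1g_n=\alpha_ng_n+H_n,\qquad H_n=\beta_n(z_1-\overline{\alpha_n})g_n .
\]
For $s\geq1/2$ we have
\begin{equation}\label{norms}
\rho_n^{2s}\lesssim\|g_n\|_s\lesssim\rho_n^{2d(s+1)},\qquad\|H_n\|_s\lesssim|\beta_n|\rho_n^{2d(s+1)}.
\end{equation}
Indeed, the parameters $\beta$ of all the factors have modulus at most $\tanh\omega(0)<1$, so the upper bounds follow from \eqref{gauss}, Lemma \ref{loc} and \eqref{tensor}. For the lower bound, note that $\langle\partial_jg_n,g_n\rangle=\sqrt\pi\lambda_n^j$. By Jensen's inequality, for each $j$,
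\[
\|g_n\|_s^2\geq\sum_m|\langle g_n,h_m\rangle|^2(1+m_j)^{2s}\geq\big(1+\|\partial_jg_n\|_{L^2}^2\big)^{2s}\geq\big(1+\pi|\lambda_n^j|^2\big)^{2s}.
\]

The space $\cS(\R^d)$ is a nuclear Fr\'echet space. By the Dynin--Mityagin basis theorem and the Grothendieck--Pietsch criterion \cite[Chapter 28]{MV}, for every $s$ there is $s'$ such that
\[
\sum_n|c_n(f)|\,\|g_n\|_s\lesssim\|f\|_{s'}\quad(f\in\cS),\qquad\sum_n\frac{\|g_n\|_s}{\|g_n\|_{s'}}<\infty .
\]
In view of \eqref{norms}, there is $q>0$ with $\sum\rho_n^{-q}<\infty$, and for every $p>0$ there is $s\geq1/2$ with
\begin{equation}\label{DM}
\sum_n|c_n(f)|\rho_n^p\lesssim\|f\|_s,\qquad f\in\cS .
\end{equation}

Fix $\eta>0$ such that $\eta^2\sum\rho_m^{-2q}<1$, and let $R\geq1$. The discs with centres $\alpha_m$ and radii $\eta R\rho_m^{-q}$ have total area less than $\pi R^2$. So there is $\mu\in\C$ such that
\[
|\mu|\leq R,\qquad|\mu-\alpha_m|\geq\eta R\rho_m^{-q}\quad\text{for all }m .
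\]
Let $f=W_\mu1\otimes1\otimes\dots\otimes1$ and $x_n=c_n(f)$. Since $f$ and the $g_n$ are unit vectors of $L^2$, we have $1\leq\sum|x_n|<\infty$. Moreover $\partial_1f=\mu f$. Applying $\partial_1$ and then $c_m$ to the series $f=\sum x_ng_n$, we get
\[
(\mu-\alpha_m)x_m=\sum_nx_nc_m(H_n).
\]
We now use \eqref{DM} for the functions $H_n$, together with \eqref{norms}. There are $p,C>0$, independent of $R$, such that
\begin{equation}\label{gersh}
\sum_m|x_m|\leq\frac1{\eta R}\sum_n|x_n|\sum_m|c_m(H_n)|\rho_m^q\leq\frac CR\sum_n|x_n|\,|\beta_n|\rho_n^p .
\end{equation}
By \eqref{DM} and Lemma \ref{loc}, there are also $p',C'>0$, independent of $R$, such that
\[
\sum_n|x_n|\rho_n^{p+1}\leq C'R^{p'} .
\]
Hence the terms with $\rho_n>R^{p'}$ contribute at most $CC'/R$ to the right side of \eqref{gersh}. If $R\geq2CC'$, this is at most $\frac12\sum|x_m|$, and there must be an index $n$ such that
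\[
\rho_n\leq R^{p'}\qquad\text{and}\qquad|\beta_n|\rho_n^p\geq\frac R{2C}.
\]
Given a large $r$, take $R=2C(1+r)^p$. Since $|\beta_n|<1$, we get $|\lambda_n|\geq r$. Therefore
\[
\omega(r)\geq\omega(|\lambda_n|)\geq|\log\sigma_n|\geq|\beta_n|\geq\rho_n^{-p}\geq\big(2C(1+r)^p\big)^{-pp'}.
\]
This gives condition \eqref{two} with any $A>p^2p'$. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec4}

We take the basis constructed in Section \ref{sec3}. Assertion (a) follows from \eqref{b1}. By \eqref{claim}, there is $\kappa>0$ such that $G$ and $G^{-1}$ both have order $\kappa$.

The adjoint of a matrix $X$ of order $\kappa$ has order $\kappa+d+1$. Indeed, $|X_{mn}|\leq C_r\br n^{r+\kappa}\br m^{-r}$ for every $r\in\R$. With $r=-(s+\kappa+d+1)$ this gives
\[
\|X^*e_m\|_s=\sum_n|X_{mn}|\br n^s\lesssim\br m^{s+\kappa+d+1}\sum_n\br n^{-d-1}\lesssim\br m^{s+\kappa+d+1}.
\]
So $G^*$ and $(G^{-1})^*$ are mutually inverse matrices of finite order. As $(G^*f)_n=\langle f,g_n\rangle$, this proves (c).

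Put $g_n^*=(G^{-1})^*e_n\in\cS(\R^d)$. For $f\in\cS'(\R^d)$, the sequence $c=G^{-1}f$ is polynomially bounded and $c_n=\langle f,g_n^*\rangle$. We have $f=Gc=\sum c_ng_n$, with absolute convergence in one of the norms $\|\cdot\|_s$, and hence in $\cS'(\R^d)$. The two inequalities in (b) say that $G^{-1}$ and $G$ have order $\kappa$. Finally, if a series $\sum c'_ng_n$ converges to $f$ in $\cS'(\R^d)$, even weakly, then testing it against $g_m^*$ gives $c_m'=c_m$. This proves (b). \qed

\section{Final remarks}

\begin{rem}
The variation of the widths is used only to produce the factor $j/(j+1)$ in \eqref{gain}. If $Q$ is replaced by $x^2$, the functions $u_n$ can be approximated with Gaussians of width $1$ alone, but then $|p_n(m^*)|=1$. The margin of dominance near the ends of the blocks drops from $\sqrt\theta$ to a constant times $\theta$. This is the order of the change produced by the weight $w_s$, and the argument fails for large $s$. Theorem \ref{thm1} shows that no other arrangement of the centres can repair it.
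\end{rem}

\begin{rem}
In one variable our centres come in close triples placed along concentric circles, and infinitely many different widths occur. We do not know whether the centres in Theorem \ref{thm1} can be chosen uniformly separated, nor whether $\cS(\R)$ has a basis of Gaussians with only two different widths.
\end{rem}

\end{document}
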